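# Orthogonal triple systems and minimal gradings of simple Lie superalgebras in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional simple $(-1,-1)$-balanced Freudenthal–Kantor triple systems over every field of characteristic not 2. This answers a question of Elduque, Kamiya and Okubo. We then classify the simple Lie superalgebras with a minimal grading over algebraically closed fields of characteristic not 2. The result characterizes the superalgebras of the Cunha–Elduque supermagic square without assuming a Cartan matrix or a reductive even part.

## Introduction

Throughout, $k$ is a field of characteristic $p\ne2$, and all spaces are finite-dimensional.

**Previous results.** Elduque, Kamiya and Okubo classified the simple $(-1,-1)$-balanced Freudenthal–Kantor triple systems for $p=0$, using Kac's classification of simple Lie superalgebras [EKO1]. These systems are equivalent to Okubo's orthogonal triple systems. In [EKO2] they related them to the quadratic algebras in a variety $\mathcal V$ of noncommutative Jordan algebras, and asked for the classification when $p>0$. Elduque repeated the question and found further examples for $p=3$, of dimensions 13 and 25 [E1] and 16 [E3]. To my knowledge, no classification was known for any $p>0$.

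Call a subalgebra $\mathfrak{sl}_2\subset\mathfrak L_{\bar0}$ of a Lie superalgebra *minimal* if $\mathfrak L$, as a module over it, is the direct sum of $\mathfrak{sl}_2$, natural modules and trivial modules. It defines a *minimal grading* $\mathfrak L_{-2}\oplus\dots\oplus\mathfrak L_2$ with $\dim\mathfrak L_{\pm2}=1$. For simple $\mathfrak L$, these were classified when $p=0$ (see [KW]) and when $\mathfrak L_{\bar1}=0$ (see [Br], [E1, §2]). For $p>0$, exceptional superalgebras were constructed in [E1, E2, CE], and the superalgebras with a Cartan matrix were classified in [BGL].

**New results.** The examples below are known. What is new is that the lists are complete.

**Theorem A.** *Every simple $(-1,-1)$-balanced Freudenthal–Kantor triple system over $k$ is one of those listed in §1. For $p\ge5$ these are the six families known in characteristic 0. For $p=3$ the exceptional eight-dimensional family disappears, and the only additional systems are Elduque's systems of dimensions 13, 16 and 25.*

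**Corollary B.** *The simple quadratic algebras in $\mathcal V$ over $k$ are exactly the algebras with product $x\cdot y=exy$, where $e$ is a vector with $(e,e)=1$ in one of these systems, with $k\times k$ omitted.*

Write $\mathfrak g(r,s)$ for the simple derived superalgebra of the supermagic square entry [CE] built from composition superalgebras of dimensions $r$ and $s$.

**Theorem C.** *Let $k$ be algebraically closed. A simple Lie superalgebra with nonzero odd part has a minimal $\mathfrak{sl}_2$ if and only if it is one of the following:*

1. *$\mathfrak{psl}(m|n)$ with $m\ge2$, $n\ge1$; $\mathfrak{osp}(m|2n)$ with $m,n\ge1$; or $D(2,1;\alpha)$;*
2. *for $p\neq3$: $G(3)$ or $F(4)$;*
3. *for $p=5$: $\mathfrak{el}(5;5)$;*
4. *for $p=3$: $\mathfrak{br}(2;3)$, $\mathfrak{el}(5;3)$, $\mathfrak g(r,3)$ with $r=2,3,4,8$, or $\mathfrak g(r,6)$ with $r=1,2,3,4,6,8$.*

**Corollary D.** *Let $k$ be algebraically closed with $p>5$. A simple Lie superalgebra $\mathfrak L$ with $\mathfrak L_{\bar1}\ne0$ has an even element $e\neq0$ with $[e,[e,\mathfrak L]]=ke$ if and only if it is basic classical, that is, it occurs in items 1–2.*

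Corollary D is a super analogue of the recognition of classical Lie algebras by extremal elements, due to Benkart, Premet and others (see [CIR]). I borrow from that theory the idea of working with a minimal square-zero operator. The key step, in §2, is to prove that such an operator exists. No classification of simple Lie algebras or superalgebras is used.

## 1. The systems

A *system* is a space $V$ with a nondegenerate symmetric form $(\,,)$ and a skew-symmetric bilinear map $d:V\times V\to\mathfrak{so}(V)$ such that
$$d_{x,y}z+d_{x,z}y=(x,y)z+(x,z)y-2(y,z)x,\tag{1}$$
$$[d_{x,y},d_{z,w}]=d_{d_{x,y}z,w}+d_{z,d_{x,y}w}.\tag{2}$$
Under $xyz=d_{x,y}z+(x,y)z$, systems are exactly the simple $(-1,-1)$-balanced Freudenthal–Kantor triple systems [EKO1], [E1, §4].

Put $\sigma_{x,y}z=(x,z)y-(y,z)x$. Axiom (1) says that
$$\phi(x,y,z,w)=((d_{x,y}-\sigma_{x,y})z,w)$$
is alternating. In particular $(d_{x,y}z,w)=(d_{z,w}x,y)$, and
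$$d_{y,x}x=(x,y)x\quad\text{if }(x,x)=0.\tag{3}$$

Let $\mathfrak d$ be the stabilizer of $\phi$ in $\mathfrak{so}(V)$. Its elements are the *derivations*. By (2), the span $\mathfrak g=\mathfrak g_V$ of the $d_{x,y}$ is an ideal of $\mathfrak d$. It carries the nondegenerate symmetric $\mathfrak d$-invariant form
$$B(d_{x,y},a)=(x,ay).$$

The known systems are the following [EKO1, EKO2, E1, E3]. Here $\alpha\in k^\times$ and $t$ denotes the trace.

- **(O)** $d=\sigma$.
- **(U), (S)** $V$ has a nondegenerate hermitian form $h$ over a quadratic étale algebra, respectively a quaternion algebra. Then $(x,y)=\frac12t(h(x,y))$ and $xyz=h(z,x)y-h(z,y)x+h(x,y)z$.
- **(D)** $\dim V=4$ and $\phi$ is arbitrary.
- **(G)** $V$ is the trace-zero part of an octonion algebra, $(x,y)=-2\alpha t(xy)$, and $d_{x,y}=\alpha([L_x,L_y]+[L_x,R_y]+[R_x,R_y])$.
- **(F)** $p\ne3$, $\dim V=8$, and $3(d_{x,y}-\sigma_{x,y})z$ is a 3-fold vector cross product of type I.
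- **(J)** $p=3$ and $V=(\ker t)/k1$ for a central simple Jordan algebra of degree 3 and dimension 15 or 27, with $(x,y)=\alpha t(xy)$ and $d_{x,y}=\alpha[L_x,L_y]$. In dimension 27 we also include the 16-dimensional subsystem $\{x:ex=x/2\}$, where $e$ is a primitive idempotent.

Call a perfect ideal of a Lie algebra a *component* if it is simple modulo its centre. The *level* of a classical component of $\mathfrak g$ is $B(h,h)$, where $h$ is the coroot of a long root. For algebraically closed $k$, the table gives the known algebras $\mathfrak g_V$ and the levels that we need.

| System | $\dim V$ | $\mathfrak g_V$ | Levels |
|---|---|---|---|
| $\mathsf O_n$ | $n$ | $\mathfrak{so}_n$ | $2$ if $n\ge5$; $4$ if $n=3$ |
| $\mathsf D$ | 4 | $\mathfrak{sp}_2\oplus\mathfrak{sp}_2$ or $\mathfrak{sp}_2$ | |
| $\mathsf U_n$, $n\ge3$ | $2n$ | $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$ | $1$ |
| $\mathsf S_n$, $n\ge2$ | $4n$ | $\mathfrak{sp}_2\oplus\mathfrak{sp}_{2n}$ | $-1$ and $1/2$ |
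| $\mathsf G$ | 7 | $\mathfrak g_2$; $\mathfrak{psl}_3$ if $p=3$ | $1$ if $p=3$ |
| $\mathsf F$ | 8 | $\mathfrak{so}_7$ | $3/2$ |
| $\mathsf J_{13},\mathsf J_{16},\mathsf J_{25}$ | 13, 16, 25 | $\mathfrak{sp}_6,\ \mathfrak{so}_9,\ \mathfrak f_4$ | |

For $\mathsf O,\mathsf U,\mathsf S$ the levels follow directly from the products. For $\mathsf G,\mathsf F$ they follow from (3), which says that nonzero weights have squared length 1.

The module $V$ is $k^n\oplus(k^n)^*$ for $\mathsf U_n$, and a tensor product of two symplectic spaces for $\mathsf D$ and $\mathsf S_n$. In the other cases it is irreducible, except for $\mathsf O_2$. Every ideal of $\mathfrak g_V$ is central or contains a component.

We use the following standard facts [St, EK, CRE]. Classical simple Lie algebras with different root systems are not isomorphic. Their automorphisms preserve their invariant forms. The automorphisms are products of inner and graph automorphisms, except that $\operatorname{Aut}\mathfrak{psl}_3=G_2$ when $p=3$.

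## 2. A derivation of square zero

In §§2–3, $k$ is algebraically closed.

Let $\mathfrak t\subset\mathfrak d$ be a maximal abelian subalgebra of semisimple operators. Let $H$ be its centralizer in $\mathfrak d$, and let $V=\bigoplus V_\lambda$ be the weight decomposition. The semisimple part $h_s$ of any $h\in H$ lies in $\mathfrak t$. Hence $H$ is nilpotent, and $h$ has the single eigenvalue $\lambda(h):=\lambda(h_s)$ on $V_\lambda$. For $p>0$ we do not know that $\lambda$ is linear on $H$, and this is the main difficulty.

We have $\dim V_0\le1$. Otherwise $V_0$ contains isotropic $x,y$ with $(x,y)=1$, and $d_{y,x}\in H$ has eigenvalue 1 on $V_0$ by (3).

The form $B$ is nondegenerate on $\mathfrak h=H\cap\mathfrak g$. Choose dual bases $a_i,a^i$ of $\mathfrak h$ and put
$$C=\sum a_i\otimes a^i,\qquad \Omega=\sum a_ia^i\in U(H).$$
Both are $H$-invariant. For $x\in V_\lambda$ and $y\in V_{-\lambda}$,
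$$d_{y,x}=\sum(a_ix,y)\,a^i.\tag{4}$$

Say that an $H$-module has *weight* $\alpha$ if it is a subquotient of a tensor product of weight spaces whose weights sum to $\alpha$. Two irreducible modules of the same weight are isomorphic, by Engel's theorem applied to their Hom space. Thus $\Omega$ has a single eigenvalue $q(\alpha)$ on all modules of weight $\alpha$, and $q(0)=0$.

On $V_\lambda\otimes V_\mu$ we have $2C=\Omega-\Omega\otimes1-1\otimes\Omega$, and the three terms commute. So $C$ has the single eigenvalue
$$\langle\lambda,\mu\rangle:=\tfrac12\bigl(q(\lambda+\mu)-q(\lambda)-q(\mu)\bigr).$$

**Lemma 2.1.** *Let $P\ne0$ and let $A\subset\operatorname{End}P$ be a nilpotent Lie subalgebra. Suppose that a nondegenerate symmetric $A$-invariant tensor $C'\in A\otimes A$ satisfies $C'(x\otimes x)=0$ for all $x\in P$. Then $1\notin A$.*

*Proof.* Suppose $1\in A$. Let $B'$ be the invariant form on $A$ inverse to $C'$. Choose a nonzero central $z\in A$ of minimal rank.

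The flip $s$ of $P\otimes P$ satisfies $C's=-C'$. Since $z\otimes1$ and $1\otimes z$ commute with $C'$, it follows that $(z\otimes1)C'=(1\otimes z)C'$. Contracting the second factor gives $zA\subset A$. So $zA$ is an ideal containing $z$.

Suppose $zA\ne kz$. By nilpotency there are $w=za\notin kz$ and a linear form $\theta$ with $[b,w]=\theta(b)z$ for all $b\in A$. Then
$$0=B'([b,w],b)=\theta(b)B'(z,b)\quad\text{for all }b.$$
Hence $\theta=0$ and $w$ is central. If $c$ is an eigenvalue of $a$ on $zP$, then $w-cz=(a-c)z$ is a nonzero central element of smaller rank. This is a contradiction.

Therefore $zA=kz$, so $(z\otimes1)C'=z\otimes z'$ with $z'\ne0$. Then $zx\otimes z'x=0$ for all $x$. This is impossible, since $P$ is not a union of two proper subspaces. ∎

For each nonzero weight $\lambda$, fix an irreducible $H$-submodule $P_\lambda\subset V_\lambda$. Let $A_\lambda$ be the span of $d_{V_{-\lambda},P_\lambda}$. It is an ideal of $H$, and it is the orthogonal complement in $\mathfrak h$ of the annihilator of $P_\lambda$.

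**Lemma 2.2.** *$C$ is the identity on $P_\lambda\otimes P_\lambda$. Consequently $q(\lambda)=\langle\lambda,\lambda\rangle=1$, and $A_\lambda$ is abelian.*

*Proof.* Let $C'$ be the restriction of $C-1\otimes1$ to $P_\lambda\otimes P_\lambda$. By (3) and (4), $C'(x\otimes x)=0$. Let $A$ be the smallest subspace of $\operatorname{End}P_\lambda$ with $C'\in A\otimes A$. It is an ideal of the nilpotent Lie algebra $H|_{P_\lambda}+k1$. If $A\ne0$, it meets the centre, so $1\in A$ by Schur's lemma. This contradicts Lemma 2.1, so $C'=0$. Multiplying the tensor factors gives $\Omega=1$ on $P_\lambda$.

By (4), $A_\lambda$ acts on $P_\lambda$ by scalars. Thus $[A_\lambda,\mathfrak h]$ annihilates $P_\lambda$, and $B([A_\lambda,A_\lambda],\mathfrak h)=B(A_\lambda,[A_\lambda,\mathfrak h])=0$. ∎

**Lemma 2.3.** *Let $\lambda,\nu,\nu_0,\nu_1,\nu_2$ be nonzero weights of $V$, with $\nu_1-\nu_0=\nu_2-\nu_1=\alpha$. Then*
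$$\langle-\lambda,\nu\rangle=-\langle\lambda,\nu\rangle,\qquad \langle\lambda,\nu_0\rangle+\langle\lambda,\nu_2\rangle=2\langle\lambda,\nu_1\rangle,\qquad q(\alpha)=0.$$

*Proof.* The function $\lambda$ is linear on the abelian algebra $A_\nu$. Take any $h\in\mathfrak h$ with $B(h,\cdot)=\lambda$ on $A_\nu$, and a common eigenvector $x\in V_\lambda$ of $A_\nu$. For $z\in P_\nu$ and $w\in V_{-\nu}$,
$$d_{w,z}x=B(h,d_{w,z})x=(hz,w)x.$$
By (4), $C(z\otimes x)=hz\otimes x$. Hence $\langle\lambda,\nu\rangle=\nu(h_s)$. Replacing $\lambda,h$ by $-\lambda,-h$ proves the first identity.

The module $P_{\nu_2}$ is a composition factor of $P_{\nu_1}\otimes P_{\nu_1}\otimes P_{\nu_0}^*$. Comparing annihilators gives $A_{\nu_2}\subset A:=A_{\nu_0}+A_{\nu_1}$. As a sum of two abelian ideals, $A$ satisfies $[A,[A,A]]=0$.

If $p\ge3$, Jacobson's formula gives $(a+b)^p=a^p+b^p$ for $a,b\in A$, and the two summands commute. So $\lambda$ is linear on $A$. For $p=0$ this holds by Lie's theorem. One element $h$ therefore serves for all three $\nu_i$, which proves the second identity.

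Finally, $q(\alpha)=2-2\langle\nu_1,\nu_0\rangle=2-2\langle\nu_1,\nu_2\rangle$. Adding these two expressions gives $2q(\alpha)=0$. ∎

Call a pair of nonzero weights $(\lambda,\mu)$ *admissible* if $\mu\ne\pm\lambda$, or if $\mu=\lambda$ and $\dim V_\lambda\ge2$.

**Lemma 2.4.** *If $(\lambda,\mu)$ is admissible and $q(\lambda+\mu)\ne0$, there are independent $x\in V_\lambda$ and $z\in V_\mu$ that both lie in the image of $d_{x,z}$.*

*Proof.* We can choose independent $x,z$ with $C(x\otimes z)=\langle\lambda,\mu\rangle x\otimes z$. For $\mu\ne\pm\lambda$, use the first paragraph of the preceding proof, with $z$ an eigenvector of $h$. For $\mu=\lambda$ and $\dim P_\lambda\ge2$, use Lemma 2.2. In the remaining case $V_\lambda$ has a two-dimensional submodule $W$, and $C$ is the identity on both $S^2W$ and the line $\Lambda^2W$.

For $y\in V_{-\lambda}$, (1) and (4) give
$$d_{x,z}y=(1+\langle\lambda,\mu\rangle)(x,y)z-2(y,z)x.$$
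Here $1+\langle\lambda,\mu\rangle=\frac12q(\lambda+\mu)\neq0$. Taking $(x,y)=1$ and $(y,z)=0$ shows that $z$ is in the image. By symmetry so is $x$. ∎

**Proposition 2.5.** *If $\dim V\ge4$, there is a derivation $D\ne0$ with $D^2=0$. If $\dim V=7$, it can be chosen so that one of the following holds:*

- *$d_{DV,DV}\ne0$;*
- *$V=P\oplus k\oplus P^*$, the group $SL(P)$ acts by automorphisms, and $D$ is a root element of $\mathfrak{sl}(P)$.*

*Proof.* We are done if some $d_{x,z}$ from Lemma 2.4 has square zero. Assume that none does.

Let $(\lambda,\mu)$ be admissible, put $\alpha=\lambda+\mu$, and suppose $q(\alpha)\ne0$. Since $d_{x,z}^2\neq0$, there is a string of weights $\nu,\nu+\alpha,\nu+2\alpha$. By Lemma 2.3 one of them is zero. Hence $V_0\ne0$, $\alpha$ is a weight, and $q(\alpha)=1$.

Admissible pairs exist, because $\dim V\ge4$. We have $q(2\lambda)=4$ and $q(\lambda+\mu)+q(\lambda-\mu)=4$. It follows that $p=3$ and $V_0=ke$, where we take $(e,e)=1$. It also follows that $\langle\lambda,\mu\rangle=\pm1$ for all nonzero weights, with value 1 exactly when $\lambda+\mu$ is a nonzero weight.

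If $\langle\lambda,\mu\rangle=1$, then $\lambda,-\lambda-\mu,\mu$ is an arithmetic progression of nonzero weights. Since all pairings are $\pm1$, Lemma 2.3 shows that these three weights pair equally with every nonzero weight. So the nonzero weights form two classes $\Sigma$ and $-\Sigma$, with pairing 1 within each class. Write $V=P\oplus ke\oplus Q$ accordingly. The spaces $P,Q$ are isotropic and dual.

For $u,v\perp e$, define $u\times v$ by $(u\times v,w)=\phi(e,u,v,w)$. By weights,
$$P\times P\subset Q,\qquad Q\times Q\subset P,\qquad P\times Q=0.$$
Moreover,
$$d_{e,u}e=u,\qquad d_{e,u}v=u\times v-(u,v)e,\qquad d_{u,v}=[d_{e,u},d_{e,v}]-d_{e,u\times v}.\tag{5}$$

If $\dim P$ is 2 or 3, then $SL(P)$ preserves $\times$. By (5) it preserves $d$, and a root element will do.

If $\dim P\ge4$, choose $0\ne\sum x_i\wedge z_i\in\Lambda^2P$ with $\sum x_i\times z_i=0$. Put $D=\sum[d_{e,x_i},d_{e,z_i}]$. Then $De=0$ and $DP\subset ke$, so $DP=0$ by skewness. On $Q$, $D$ equals $\sum\sigma_{x_i,z_i}$, a nonzero map into $P$. Thus $D\neq0$ and $D^2=0$. ∎

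## 3. Theorem A over an algebraically closed field

Systems of dimension at most 4 are of type (O) or (D). Let $n=\dim V\ge5$, and argue by induction on $n$.

Choose a nonzero square-zero derivation $D$ of minimal rank. If $n=7$, every such derivation has rank 2, and we choose $D$ as in Proposition 2.5.

### 3.1. Products on the image of $D$

Put $I=DV$, so that $I^\perp=\ker D$. Then
$$\phi(I,I^\perp,I^\perp,I^\perp)=0,\qquad \phi(I,I,I^\perp,V)=0.\tag{6}$$
The first identity is immediate from $D\phi=0$. For the second, let $Du=0$ and evaluate $D\phi=0$ at $(x,Dy,u,v)$, $(Dx,y,u,v)$ and $(x,y,u,Dv)$. The first two equations minus the third give $2\phi(Dx,Dy,u,v)=0$.

Put $M=V/I^\perp$. Choose an isotropic complement $M^-$ of $I^\perp$. For $x\in M$, let $x^-\in M^-$ be its lift and put $x^+=Dx^-$. Then
$$V=M^+\oplus U\oplus M^-,\qquad M^+=I,\quad U=(M^++M^-)^\perp.$$
The form $\omega(x,y)=(x^+,y^-)$ is symplectic. Let $\dim M=2m$. On any symplectic space we write
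$$\gamma_{x,y}z=\omega(x,z)y+\omega(y,z)x.$$

By (6), $d_{x^+,y^+}$ kills $I^\perp$ and has image in $I$. Subtracting a suitable multiple of $D$ leaves a square-zero derivation of rank less than $2m$. So $d_{x^+,y^+}=\beta(x,y)D$ for an alternating form $\beta$.

Evaluating $D\phi=0$ at $(x^+,y^-,z^-,w^-)$ gives
$$\sum_{\mathrm{cyc}(y,z,w)}(\beta+2\omega)(x,y)\,\omega(z,w)=0.$$
If $m\ge2$, take $z,w\perp y$ with $\omega(z,w)=1$ to get $\beta=-2\omega$. So in all cases $\beta=2(1-c)\omega$ for a scalar $c$, and **$c=2$ when $m\ge2$**. Using (1), we obtain
$$d_{x^+,y^+}=2(1-c)\omega(x,y)D,\qquad d_{x^+,y^-}z^+=\bigl(c\gamma_{x,y}z+(c-1)\omega(x,y)z\bigr)^+.\tag{7}$$
For $m=1$ the second formula uses $\sum_{\rm cyc}\omega(x,y)z=0$.

Let $\rho_{x,y}$ be the operator induced by $d_{x^+,y^-}$ on $I^\perp/I\cong U$. Evaluating $D\phi=0$ at $(x^-,y^-,u,v)$ gives $\rho_{x,y}=\rho_{y,x}$. So we have a linear map
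$$\rho:\mathfrak{sp}(M)\to\mathfrak{so}(U),\qquad\gamma_{x,y}\mapsto\rho_{x,y}.$$
We call $(M,c,U,\rho)$ the *datum*, where $U$ is regarded only as a quadratic space. The datum does not depend on $M^-$.

### 3.2. The graded system

Give $M^+,U,M^-$ the degrees $1,0,-1$. Let $\phi_j$ be the part of $\phi$ supported on quadruples of total degree $j$. By (6),
$$\phi=\phi_0+\phi_{-1}+\dots+\phi_{-4}.$$
Thus $\phi_0$ is a limit of transforms of $\phi$ by the isometries that define the grading. The axioms are closed conditions, so $\phi_0$ defines a system $V^{\rm gr}$. It has $D$ as a derivation and has the same datum.

In §§3.2–3.3 we work in $V^{\rm gr}$. There $U$ is a subsystem, to which induction applies, and each $\rho_{x,y}$ is a derivation of $U$.

For $u,v\in U$, the operator $d_{u,v}$ commutes with $D$. It therefore acts on both $M^\pm$ by one element $\tau_{u,v}\in\mathfrak{sp}(M)$, and $\omega(\tau_{u,v}x,y)=(\rho_{x,y}u,v)$. Equivalently,
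$$\operatorname{tr}(\tau_{u,v}s)=-2(\rho(s)u,v).\tag{8}$$
From (2) and (7), on $U$,
$$[\rho(s),\rho(s')]=c\,\rho([s,s']),\qquad[d_{u,v},\rho(s)]=\rho([\tau_{u,v},s]).\tag{9}$$

Put $L_{x,y}=\rho_{x,y}-\omega(x,y)$. By (1),
$$d_{x^\pm,u}y^\mp=\mp L_{x,y}u,\qquad d_{x^\pm,u}v=(\tau_{u,v}x-(u,v)x)^\pm.$$
By (2),
$$d_{L_{x,y}u,v}=d_{y^-,\,d_{x^+,u}v}-[d_{x^+,u},d_{y^-,v}].$$
Since $L_{y,x}-L_{x,y}=2\omega(x,y)$, this expresses the product of $U$ in terms of the datum. Hence **the datum determines $V^{\rm gr}$**.

Next, bracket $d_{z^-,u}$ with the first equation of (7). Use $[d_{z^-,u},D]=-d_{z^+,u}$ and evaluate at $w^-$. This gives
$$L_{y,w}L_{z,x}-L_{x,w}L_{z,y}=2(1-c)\omega(x,y)L_{z,w}.\tag{10}$$
We need two consequences.

**(i)** No nonzero $u\in U$ is killed by all $\rho_{x,y}$ with $x,y$ in a fixed nondegenerate four-dimensional subspace of $M$. Indeed, take $(x,y)$ and $(z,w)$ to be orthogonal symplectic pairs in that subspace. Then (10), with $c=2$, gives $0=2u$.

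**(ii)** Let $\omega(x,y)=1$. If $u\ne0$ satisfies $\rho_{x,x}u=0$ and $\rho_{x,y}u=-cju$, then (10) with $z=x$, $w=y$ gives
$$(cj+1)(cj+2c-1)=0.\tag{11}$$

### 3.3. The possible data

**Case 0: $U=0$.** Then $m\ge2$ and $c=2$.

**Case 1: $U\ne0$ and $\rho=0$.** By (i), $m=1$. By (11), $c=1/2$. There is one datum for each $n$.

**Case 2: $\rho\ne0$ and $c=0$.** Then $m=1$. By (9), $\mathfrak s=\operatorname{im}\rho$ is abelian and normalized by $\mathfrak g_U$. So $[\mathfrak g_U,\mathfrak s]$ is an abelian ideal of $\mathfrak g_U$, and it is central by induction.

Let $\mathfrak b$ be the span of the $\tau_{u,v}$. By (9), $\rho([\mathfrak b,[\mathfrak b,\mathfrak{sp}(M)]])=0$. By (8), $[\mathfrak b,[\mathfrak b,\mathfrak b]]=0$. In $\mathfrak{sl}_2$ this forces $\dim\mathfrak b=1$. Thus $\rho_{x,y}=\theta(x,y)J$ for a symmetric form $\theta$ and some $J\in\mathfrak{so}(U)$.

For $\omega(x,y)=1$, equation (10) with $z=x$, $w=y$ reads
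$$\bigl(\theta(x,y)^2-\theta(x,x)\theta(y,y)\bigr)J^2=1.$$
After rescaling, $J^2=1$. Then $J$ is unique up to isometry, and $\theta$ is unique up to $Sp(M)$. So $n$ is even, and there is one datum for each even $n$.

**Case 3: $\rho\ne0$ and $c\ne0$.** Now $\pi=\rho/c$ is a faithful representation of the simple algebra $\mathfrak{sp}(M)$. By (8), the $\tau_{u,v}$ span $\mathfrak{sp}(M)$. By (9), $\mathfrak s=\operatorname{im}\pi$ equals $[\mathfrak g_U,\mathfrak s]$, so it is an ideal of $\mathfrak g_U$.

The element $d_{u,v}-\pi(\tau_{u,v})$ centralizes $\mathfrak s$, so it is $B$-orthogonal to $\mathfrak s$. By (8), $B(\pi s,\pi s')=\operatorname{tr}(ss')/2c$. Thus $\mathfrak s$ has level $1/c$. All automorphisms of $\mathfrak{sp}(M)$ are inner, so the system $U$ and the ideal $\mathfrak s$ determine the datum.

By induction, the ideals isomorphic to $\mathfrak{sp}_{2m}$ are as follows.

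- $m=1$ and $U=\mathsf O_3$. Then $c=1/4$ and $n=7$.
- $m=1$ and $\dim U=4$. Then $U\cong M\oplus M$ as a module, so $c$ determines the datum. By (11) with $j=1$, either $c=-1$ or $3c=1$. Here $n=8$.
- $m=1$ and $U=\mathsf S_r$ with $r\ge2$. Then $c=-1$ and $n=4r+4$.
- $m\ge2$, and $U=\mathsf S_m$ or $(m,U)=(2,\mathsf O_5)$. By (i), $m=2$. In both modules a long-root $\mathfrak{sl}_2$ kills a nonzero vector, so (11) with $j=0$ gives $p=3$. Here $n=16$ or $n=13$.
- $m=3$ and $U=\mathsf J_{13}$. Then $p=3$ and $n=25$.

### 3.4. Removing the lower terms

We show that $\phi=\phi_0$ for a suitable $M^-$.

Suppose $c=1$. By §3.3, $p=3$ and $n=7$. Since $d_{I,I}=0$, the second alternative of Proposition 2.5 holds. The coroot of $D$ in $SL(P)$ then defines a splitting with $\phi=\phi_0$.

Suppose $c\ne1$. Take $\omega(x,y)=1$ and form, in $V$, the derivation
$$h=\frac{d_{x^+,y^-}-d_{y^+,x^-}}{2(c-1)}.$$
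It acts on $I$, $I^\perp/I$, $V/I^\perp$ by $1,0,-1$. Use its eigenspaces as the splitting. Then $h\phi=0$ gives $\phi=\phi_0$, except for a possible term $\phi_{-3}$ when $p=3$.

This term is a map $\Lambda^3M\to U$. It does not contribute to $d_{x^+,y^-}$ or to $d_{u,v}$, so it is equivariant for the actions of $\mathfrak{sp}(M)$ and $d_{U,U}$ described above. We check that it vanishes.

- If $m=1$ or $U=0$, this is trivial.
- If $m=2$, its image is a submodule of dimension at most 4 in an irreducible module of dimension 5 or 8.
- If $m=3$, then $U$ is irreducible of dimension 13, whereas the composition factors of $\Lambda^3M$ have dimensions 6 and 14.

So $V\cong V^{\rm gr}$. Case 0 is now impossible, because there $d_{x^+,x^-}$ has square zero and rank $2<2m$ for $x\neq0$.

The number of systems of dimension $n\ge5$ is therefore at most the sum of the following:

- one for every $n$;
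- one if $2\mid n$, and one more if $4\mid n$;
- one if $n=7$;
- one if $n=8$ and $p\ne3$;
- one if $n\in\{13,16,25\}$ and $p=3$.

The table in §1 contains exactly this many systems of dimension $n$. They are pairwise nonisomorphic, as $\dim\mathfrak g_V$ shows. Hence the table is complete. ∎

## 4. Arbitrary fields

Let $V$ be a system over any $k$, and apply §3 to $\bar V=V\otimes\bar k$.

Types (O), (D) and (F) are defined by identities, which descend to $k$.

If $\bar V=\mathsf U_n$, let $K$ be the commutant of $\mathfrak g_V$ in $\operatorname{End}V$. If $\bar V=\mathsf S_n$, the two simple ideals of $\mathfrak g_{\bar V}$ are defined over $k$, because the centroid is étale and their dimensions differ. In that case let $K$ be the commutant of the larger ideal.

Then $K$ is a quadratic étale or a quaternion algebra, and taking adjoints induces its standard involution. There is a unique hermitian form $h$ with $\frac12t(h(x,y))=(x,y)$. The formula in (U), (S) holds over $\bar k$, and hence over $k$.

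It remains to find the forms of the split systems $V_s=\mathsf G,\mathsf J_{13},\mathsf J_{25},\mathsf J_{16}$. Let $\mathbf G$ be, respectively,
$$G_2\times\mu_2,\qquad PGSp_6\times\mu_2,\qquad F_4\times\mu_2,\qquad Spin_9.$$
Here $G_2$, $PGSp_6$ and $F_4$ are the automorphism group schemes of the underlying algebras, and $Spin_9$ is the stabilizer in $F_4$ of a primitive idempotent. Consider
$$\mathbf G\to\mathbf{Aut}(V_s)\to\mathbf{Aut}(\mathfrak g_{V_s}).$$
The second map has kernel $\mu_2$, by absolute irreducibility. The composite induces an isomorphism $\mathbf G/\mu_2\cong\mathbf{Aut}(\mathfrak g_{V_s})$ of group schemes; see [EK, Chs. 3–5], and [CRE] for $\mathfrak{psl}_3$.

So $\mathbf{Aut}(V_s)=\mathbf G$, and every form of $V_s$ is a twist by a $\mathbf G$-torsor. Twisting replaces the underlying algebra by one of its forms, together with the idempotent in the last case. The factor $\mu_2$ changes $\alpha$. The result is of type (G) or (J). This proves Theorem A. ∎

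By [EKO2, §4], the quadratic algebras in $\mathcal V$ are exactly the algebras $x\cdot y=exy$ with $(e,e)=1$. The triple system is simple exactly when the algebra is simple or is $k\times k$. Corollary B follows. ∎

## 5. Lie superalgebras

Let $k$ be algebraically closed, and let $\mathfrak L$ be simple with $\mathfrak L_{\bar1}\ne0$ and with a minimal $\mathfrak{sl}_2$. Write
$$\mathfrak L=\mathfrak{sl}_2\oplus(k^2\otimes T)\oplus\mathfrak z,\qquad T=X\oplus U.$$
Here $\mathfrak z$ is the centralizer of $\mathfrak{sl}_2$, the space $k^2\otimes X$ is even, and $k^2\otimes U$ is odd.

### 5.1. Reduction to triple systems

The bracket on $k^2\otimes T$ is given by a bilinear form on $T$ and a map $d:T\times T\to\mathfrak z$. The Jacobi identity makes $T$ an orthosymplectic triple system [E3, §4]. This means that (1) and (2) hold in the Grassmann envelope in which $U$ has even and $X$ has odd coefficients.

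The following subspaces are ideals of $\mathfrak L$:

- the kernel of $\mathfrak z$ on $T$;
- $\mathfrak{sl}_2+k^2\otimes T+d_{T,T}$;
- $k^2\otimes T^\perp+d_{T^\perp,T}$.

So the form is nondegenerate, $\mathfrak z=d_{T,T}$ acts faithfully, and $T$ determines $\mathfrak L$. In particular $U\ne0$, and $U$ is a system.

Suppose $X=0$. Theorem A and the identifications in [EKO1, E1, E3] give the following:

- $\mathsf O_n,\mathsf U_n,\mathsf S_n$ give $\mathfrak{osp}(n|2)$, $\mathfrak{psl}(2|n)$, $\mathfrak{osp}(4|2n)$;
- $\mathsf D$ gives $D(2,1;\alpha)$ or $\mathfrak{psl}(2|2)$;
- $\mathsf F$ gives $F(4)$, and $\mathsf G$ gives $G(3)$, or $\mathfrak g(2,3)$ if $p=3$;
- $\mathsf J_{13},\mathsf J_{16},\mathsf J_{25}$ give $\mathfrak g(4,3)$, $\mathfrak{el}(5;3)$, $\mathfrak g(8,3)$.

Assume from now on that $X\ne0$. For odd scalars $\xi,\eta$ and $x,y\in X$, write $(\xi x,\eta y)=-\xi\eta\,\omega(x,y)$. In triple products, we move scalars to the left in the order in which they occur. Then $X$ is a symplectic triple system with nondegenerate form $\omega$. Let $\mathfrak g_X=d_{X,X}|_X$.

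These systems are classified in [E1, §2], following Meyberg, Faulkner–Ferrar and, for $p=3$, Brown [Br].

| $X$ | $\mathfrak g_X$ |
|---|---|
| $k^{2n}$, with $d=\gamma$ | $\mathfrak{sp}_{2n}$ |
| $k^n\oplus(k^n)^*$ | $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$ |
| $k^2\otimes k^n$, $n\ge3$ | $\mathfrak{sp}_2\oplus\mathfrak{so}_n$ |
| $S^3k^2$, $p\ne3$ | $\mathfrak{sp}_2$ |
| dimension 14, 20, 32, 56 | $\mathfrak{sp}_6,\ \mathfrak{psl}_6,\ \mathfrak{so}_{12},\ \mathfrak e_7$ |
| dimension 2, $p=3$ | $\mathfrak{sp}_2$ with $d\in k\gamma$, or dimension $\le1$ |
| dimension 8, $p=3$ | Kostrikin's nonclassical simple algebra $L(1)$ |

Abelian ideals of $\mathfrak g_X$ are central. The module $X$ is irreducible unless it is in the second row or has dimension 2. In rows 2–5, a highest weight vector $x$ satisfies $d_{x,x}|_X=0$.

Put $\rho_{x,y}=d_{x,y}|_U$ and $\tau_{u,v}=d_{u,v}|_X$. Then $(\rho_{x,y}u,v)=-\omega(\tau_{u,v}x,y)$. In this section set $L_{x,y}=\rho_{x,y}+\omega(x,y)$ and $N_{u,v}=\tau_{u,v}-(u,v)$. By (1),
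$$d_{x,u}y=-L_{x,y}u,\qquad d_{x,u}v=N_{u,v}x.$$
Apply the derivation $d_{\xi x,u}$ to a triple product in $X$, and to one in $U$. This gives
$$L_{x,d_{y,z}w}=\rho_{y,z}L_{x,w}+L_{z,w}L_{x,y}+L_{y,w}L_{x,z}\qquad(x,y,z,w\in X),$$
$$N_{u,d_{v,w}t}=\tau_{v,w}N_{u,t}+N_{w,t}N_{u,v}-N_{v,t}N_{u,w}\qquad(u,v,w,t\in U).$$
With $\{a,b\}=ab+ba$, the self-adjoint parts of these equations are
$$2\,\omega\bigl(x,(d_{y,z}-\gamma_{y,z})w\bigr)\,1_U=\sum_{\mathrm{cyc}(y,z,w)}\{\rho_{x,y},\rho_{z,w}\},\tag{12}$$
$$2\,\phi(u,v,w,t)\,1_X=\sum_{\mathrm{cyc}(v,w,t)}\{\tau_{u,v},\tau_{w,t}\}.\tag{13}$$
Thus **$\rho$ and the two bilinear forms determine $\mathfrak L$**. Evaluating (12) at $(y,x,x,y)$ also shows that
$$d_{x,x}=0\text{ on }T\quad\Longrightarrow\quad\rho_{x,y}^2=\omega(x,y)^2\,1_U\ \text{ for all }y.\tag{14}$$

Put $\mathfrak a=d_{X,X}$ and $\mathfrak b=d_{U,U}$. These are ideals of $\mathfrak z_{\bar0}=\mathfrak a+\mathfrak b$. The formulas
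$$B(d_{u,v},a)=(u,av),\qquad B(d_{x,y},a)=-\omega(x,ay)$$
define a nondegenerate symmetric invariant form on $\mathfrak z_{\bar0}$. It makes $\mathfrak s_U=\mathfrak a|_U$ and $\mathfrak s_X=\mathfrak b|_X$ dual modules.

The second formula also defines levels for $\mathfrak g_X$. In rows 1–5 every component has level $-1$, with two exceptions: $\mathfrak{so}_3$ in row 3 has level $-2$, and row 4 has level $-3$. Indeed, $B$ extends to an invariant form on the classical Lie algebra $\mathfrak{sl}_2\oplus(k^2\otimes X)\oplus\mathfrak g_X$, and its long-root subalgebra $\mathfrak{sl}_2$ has level $-1$. The two exceptions belong to short roots of $B_3$ and $G_2$.

### 5.2. The case $[\mathfrak g_U,\mathfrak s_U]=0$

By duality, $\mathfrak b$ acts trivially on $\mathfrak s_X$, so $\mathfrak s_X$ is abelian. Then $[\mathfrak g_X,\mathfrak s_X]$ is an abelian ideal of $\mathfrak g_X$, hence central. So $\mathfrak a$ acts nilpotently on $\mathfrak s_X$, and therefore on $\mathfrak s_U$.

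Thus $\mathfrak s_U$ is a nilpotent subalgebra of the centralizer of $\mathfrak g_U$ in $\mathfrak{so}(U)$. By Theorem A this centralizer is zero, a line, or $\mathfrak{sl}_2$. Hence $\dim\mathfrak s_U\le1$.

If $\rho=0$, then $\mathfrak L=\mathfrak{osp}(\dim U\,|\,2+\dim X)$.

Otherwise $\rho_{x,y}=\omega(\Theta x,y)J$, where $\Theta\ne0$ is a derivation of $X$ that commutes with $\mathfrak g_X$. By the table, $X$ is in row 2 or has dimension 2. In either case $\Theta^2$ is a scalar.

Take an eigenvector $x\in\Theta X$ of $\Theta$. On $X$ we have $d_{\Theta y,z}+d_{y,\Theta z}=0$. This gives $d_{x,x}|_X=0$, whether or not the eigenvalue is zero. Also $\rho_{x,x}=0$. By (14) we may rescale so that $\Theta^2=1$ and $J^2=1$. This determines $\rho$ up to isometry, and
$$\mathfrak L=\mathfrak{psl}\bigl(2+\tfrac12\dim X\,\big|\,\tfrac12\dim U\bigr).$$

### 5.3. A common component

Now suppose $[\mathfrak g_U,\mathfrak s_U]\ne0$. This ideal of $\mathfrak g_U$ is not central. Otherwise $U=\mathsf U_n$ and $\mathfrak s_U$ centralizes $\mathfrak{sl}_n$, and then it centralizes $\mathfrak g_U$. So the ideal contains a component $\mathfrak m_U$.

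This component lies in the image of $\mathfrak c=\mathfrak a\cap\mathfrak b$. An element of $\mathfrak c$ that vanishes on $X$ commutes with $\mathfrak a$, and one that vanishes on $U$ commutes with $\mathfrak b$. So both restriction maps on $\mathfrak c$ have central kernel.

Let $\mathfrak m$ be the derived algebra of the preimage of $\mathfrak m_U$ in $\mathfrak c$. It is a perfect ideal of $\mathfrak z_{\bar0}$. Its image $\mathfrak m_X$ is a component of $\mathfrak g_X$ with **the same simple quotient and the same level** as $\mathfrak m_U$.

Since $1\ne-1$, this excludes $U=\mathsf U_n$, and it excludes $U=\mathsf G$ for $p=3$. In all remaining cases $\mathfrak m\cong\mathfrak m_X\cong\mathfrak m_U$ is simple. Therefore $\mathfrak z_{\bar0}=\mathfrak m\oplus\mathfrak m^\perp$. Write $\rho=\rho'+\rho''$ accordingly.

**Claim: $\rho''=0$.** The values of $\rho''$ commute with $\mathfrak m_U$. So the claim is clear unless $U=M_1\otimes M_2$, with $\mathfrak m_U=\mathfrak{sp}(M_1)$ and $\rho''$ valued in $\mathfrak{sp}(M_2)$. If $\dim X=2$, then $\mathfrak m^\perp$ kills $X$, so $\mathfrak a\subset\mathfrak m$ and the claim follows.

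Let $\dim X>2$. Take the $\mathfrak{sp}(M_1)\otimes\mathfrak{sp}(M_2)$ component of (12). For all matrix coefficients $f'$ of $\rho'$ and $f''$ of $\rho''$, it gives
$$f'(x,x)f''(y,y)+f'(y,y)f''(x,x)+4f'(x,y)f''(x,y)=0.$$
The $f'$ are the forms $\omega(ax,y)$ with $a\in\mathfrak m$. By the table, a generic one has rank at least 4, so it is not a product of linear forms. For such $f'$, the equation shows that $f'(x,x)=0$ implies $f''(x,x)=0$. Hence $f''\in kf'$. Two nonproportional choices of $f'$ give $f''=0$. This proves the claim.

So $\mathfrak L$ is determined by $\mathfrak m$, its level, and the $\mathfrak m$-modules $X,U$ with their forms. Moreover $d_{x,x}|_X=0$ now implies $\rho_{x,x}=0$. By (14):

$(\ast)$ *If $X$ is in rows 2–5, $x$ is a highest weight vector and $\omega(x,y)\neq0$, then $\rho_{x,y}$ is invertible. In particular $\dim U$ is even.*

### 5.4. Matching the two tables

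**Suppose $\mathfrak m\cong\mathfrak{sl}_2$.**

If $U=\mathsf O_3$, then $\dim X=2$ by $(\ast)$. By (12), $6\rho_{x,x}^2$ is a scalar. A nonzero element of $\mathfrak{so}_3$ never has scalar square, so $p=3$. The level is 4, and there is one possibility.

Otherwise $U$ is a sum of natural modules. Suppose that $X$ is too. Then the level is $-1$. This needs proof only when $\dim X=2$. In that case $\rho_{x,x}^2=0$ identically, so (12) gives $d=\gamma$. We obtain
$$\mathfrak L=\mathfrak{osp}\bigl(4+\tfrac12\dim X\,\big|\,\tfrac12\dim U\bigr).$$

The remaining choices are $X=k^2\otimes k^3$ with level $-2$, and $X=S^3k^2$ with level $-3$. Neither level equals $-1$, so $\dim U=4$. Each gives one possibility.

**Suppose $\mathfrak m$ has rank at least 2.** Its level is $-1$. No $\mathfrak g_X$ has a component $\mathfrak g_2$ or $\mathfrak f_4$, so the following cases remain.

- $U=\mathsf O_n$. The level gives $p=3$. Suppose $X=k^2\otimes U$ as an $\mathfrak m$-module. Then $\rho_{x,y}$ has rank at most 2 for decomposable $x,y$, contrary to $(\ast)$. This leaves $n=5,6,8,12$, with $\dim X=4,8,16,32$. For $n=8$ the two copies of $\mathfrak{so}_8$ are identified by triality.
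- $U=\mathsf S_r$ and $\mathfrak m=\mathfrak{sp}_{2r}$. The level gives $p=3$. Suppose $X=k^{2r}$ with $r\ge3$. Then $U=k^2\otimes X$ and $\tau_{a\otimes x,b\otimes y}\in k\gamma_{x,y}$. Take a nondegenerate four-dimensional $X_1\subset X$. Applying (13) to a nonzero vector of $X_1^\perp$ gives $\phi=0$ on $k^2\otimes X_1\cong\mathsf S_2$, which is false. This leaves $(r,\dim X)=(2,4),(2,10),(3,14)$.
- $U=\mathsf F$. The level gives $p=5$, and $X=k^2\otimes k^7$.
- $U=\mathsf J_{13}$. By $(\ast)$, $X=k^6$.
- $U=\mathsf J_{16}$. Then $X=k^2\otimes k^9$.

In each surviving case, the description of automorphisms in §1 shows that the identification $\mathfrak m_X\cong\mathfrak m_U$ is unique up to isometries of $X$ and $U$. So, apart from $\mathfrak{psl}$ and $\mathfrak{osp}$, there is at most one superalgebra for each row below, and there are no others with $X\neq0$.

| $p$ | $(\dim X,\dim U)$ | $\mathfrak L$ | $\mathfrak L_{\bar0}$ | $\mathfrak L_{\bar1}$ |
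|---|---|---|---|---|
| $\ne3$ | (4, 4) | $G(3)$ | $\mathfrak g_2\oplus\mathfrak{sl}_2$ | $7\otimes2$ |
| $\ne3$ | (6, 4) | $F(4)$ | $\mathfrak{so}_7\oplus\mathfrak{sl}_2$ | $8\otimes2$ |
| 5 | (14, 8) | $\mathfrak{el}(5;5)$ | $\mathfrak{so}_{11}$ | 32 |
| 3 | (2, 3) | $\mathfrak{br}(2;3)$ | $L(1)$ | 8 |
| 3 | (6, 4) | $\mathfrak g(3,3)$ | $\mathfrak{so}_7$ | $8\oplus8$ |
| 3 | (4, 5) | $\mathfrak g(1,6)$ | $\mathfrak{sp}_6$ | 14 |
| 3 | (8, 6) | $\mathfrak g(2,6)$ | $\mathfrak{psl}_6$ | 20 |
| 3 | (16, 8) | $\mathfrak g(4,6)$ | $\mathfrak{so}_{12}$ | 32 |
| 3 | (32, 12) | $\mathfrak g(8,6)$ | $\mathfrak e_7$ | 56 |
| 3 | (4, 8) | $\mathfrak g(4,3)$ | $\mathfrak{sp}_6\oplus\mathfrak{sl}_2$ | $13\otimes2$ |
| 3 | (10, 8) | $\mathfrak{el}(5;3)$ | $\mathfrak{so}_9\oplus\mathfrak{sl}_2$ | $16\otimes2$ |
| 3 | (14, 12) | $\mathfrak g(8,3)$ | $\mathfrak f_4\oplus\mathfrak{sl}_2$ | $25\otimes2$ |
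| 3 | (6, 13) | $\mathfrak g(3,6)$ | $\mathfrak{sp}_8$ | 40 |
| 3 | (18, 16) | $\mathfrak g(6,6)$ | $\mathfrak{so}_{13}$ | 64 |

It remains to justify the names. The named superalgebras are simple, have the displayed even and odd parts, and are not of type $\mathfrak{psl}$ or $\mathfrak{osp}$ [CE, E1, E2, E3]. For $\mathfrak{br}(2;3)$, the required triple system is constructed in [E3, §4].

In every other row, take a long-root $\mathfrak{sl}_2$ in the first summand of $\mathfrak L_{\bar0}$. The odd part is a rational $SL_2$-module with weights $0,\pm1$, so this $\mathfrak{sl}_2$ is minimal. Counting vectors of weight 1 gives the displayed pair of dimensions. In each characteristic these pairs are distinct, so each row is realized by the named superalgebra.

Every superalgebra in Theorem C has now occurred, and no other has. This proves Theorem C. ∎

*Proof of Corollary D.* A root vector of a minimal $\mathfrak{sl}_2$ has the stated property.

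Conversely, by [CIR, Prop. 2.1], $e$ belongs to an $\mathfrak{sl}_2$-triple $e,h,f$ in $\mathfrak L_{\bar0}$. Let $S$ be its span. On $\mathfrak L/S$ we have $e^2=0$. Commuting with $f$ twice gives $(h-1)e=0$ and $h(h+1)=2ef$, so $h^3=h$. Hence $\mathfrak L/S$ is a sum of trivial and natural modules.

The Casimir element $h^2+2ef+2fe$ acts on these modules by 0 and 3, and on $S$ by 8. Since $p>5$, the submodule $S$ splits off. Thus $S$ is minimal, and Theorem C applies. ∎

## References

- **[BGL]** S. Bouarroudj, P. Grozman, D. Leites, Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix, *SIGMA* 5 (2009), 060.
- **[Br]** G. Brown, Freudenthal triple systems of characteristic three, *Algebras Groups Geom.* 1 (1984).
- **[CE]** I. Cunha, A. Elduque, An extended Freudenthal magic square in characteristic 3, *J. Algebra* 317 (2007); arXiv:math/0605379.
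- **[CIR]** A. M. Cohen, G. Ivanyos, D. Roozemond, Simple Lie algebras having extremal elements, *Indag. Math.* 19 (2008); arXiv:0711.4268.
- **[CRE]** A. Castillo-Ramirez, A. Elduque, Some special features of Cayley algebras, and $G_2$, in low characteristics, *J. Pure Appl. Algebra* 220 (2016); arXiv:1503.05529.
- **[E1]** A. Elduque, New simple Lie superalgebras in characteristic 3, *J. Algebra* 296 (2006); arXiv:math/0412395.
- **[E2]** A. Elduque, Some new simple modular Lie superalgebras, *Pacific J. Math.* 231 (2007); arXiv:math/0512654.
- **[E3]** A. Elduque, Models of some simple modular Lie superalgebras, *Pacific J. Math.* 240 (2009); arXiv:0805.1304.
- **[EK]** A. Elduque, M. Kochetov, *Gradings on Simple Lie Algebras*, Amer. Math. Soc., 2013.
- **[EKO1]** A. Elduque, N. Kamiya, S. Okubo, Simple $(-1,-1)$ balanced Freudenthal Kantor triple systems, *Glasgow Math. J.* 45 (2003).
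- **[EKO2]** A. Elduque, N. Kamiya, S. Okubo, $(-1,-1)$-Balanced Freudenthal Kantor triple systems and noncommutative Jordan algebras, *J. Algebra* 294 (2005).
- **[KW]** V. G. Kac, M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, *Adv. Math.* 185 (2004).
- **[St]** R. Steinberg, Automorphisms of classical Lie algebras, *Pacific J. Math.* 11 (1961), 1119–1129.
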